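\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nbh}{\mathcal N}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\car}{car}

\title[A short proof of Lipschitz chain approximation]
{A short proof of Lipschitz chain approximation in CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stadler proved that integral currents in an arbitrary CAT(0) space can
be approximated in normal mass by Lipschitz chains with converging
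volumes, and that a Lipschitz boundary can be preserved exactly. We give
a short proof by induction on the dimension: cover a suitable filling by
finitely many balls, cut the balls off in order of decreasing radius,
and cone each piece. No deformation theorem is used. The proof also
works in every complete metric space with a convex bicombing, in
particular in every Banach space.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complete CAT(0) space, not necessarily proper or
finite-dimensional. We write $\I_k(X)$ for the integral $k$-currents of
Ambrosio and Kirchheim \cite{AK}, $\M$ for mass, and
$\N(T)=\M(T)+\M(\partial T)$. A singular Lipschitz chain $\alpha$ with
integer coefficients has an induced current $[\alpha]$, a parametrized
volume $\Vol(\alpha)$, and a carrier $\car\alpha$, the union of the
images of its simplices. The open $\delta$-neighborhood of a set $A$ is
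$\Nbh_\delta(A)$. We give a new proof of the following two results of
Stadler \cite[Theorems~1.1 and~1.2]{Stadler}.

\begin{theorem}\label{thm:main}
For every $T\in\I_k(X)$, $k\geq1$, there are Lipschitz $k$-chains
$\alpha_i$ with
\[
 \N(T-[\alpha_i])\to0,\qquad \Vol(\alpha_i)\to\M(T),\qquad
 \Vol(\partial\alpha_i)\to\M(\partial T).
\]
\end{theorem}

\begin{theorem}\label{thm:rel}
Let $T\in\I_k(X)$, $k\geq1$, and let $\beta$ be a Lipschitz
$(k-1)$-cycle with $[\beta]=\partial T$. For all $\varepsilon,\delta>0$
there is a Lipschitz $k$-chain $\alpha$ with $\partial\alpha=\beta$ and
\[
 \M(T-[\alpha])<\varepsilon,\qquad
 \Vol(\alpha)\leq\M(T)+\varepsilon,\qquad
 \car\alpha\subset\Nbh_\delta(\spt T\cup\car\beta).
\]
\end{theorem}

\subsection*{Previous results}
Approximation in normal mass is due to Federer and Fleming in $\R^n$
\cite[Theorem~5.8]{FF}. Goldhirsch proved it for compactly supported
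currents in locally compact spaces with a local Lipschitz extension
property \cite{Goldhirsch}. Basso, Wenger and Young proved it in
complete Lipschitz $(k-1)$-connected spaces of finite Nagata dimension,
and left open whether the dimension assumption is needed
\cite[Corollary~1.5]{BWY}. All these proofs rest on the
Federer--Fleming deformation theorem.

So does Stadler's proof, the only earlier one we know for general
CAT(0) spaces. It embeds the boundary as a graph in $X\times\R^N$ and
solves the Plateau problem there. By the monotonicity formula, the
solution has doubling support outside a collar. That part is mapped to
a finite-dimensional simplicial complex and deformed. The boundary is
then restored using a Lipschitz neighborhood retraction and the
comparison theorem between Lipschitz homology and the homology of
currents.

\subsection*{What is new}
Our proof uses none of the steps in the preceding paragraph. From the
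theory of currents it needs only slicing, rectifiable charts and the
isoperimetric inequality, all of which are also used in \cite{Stadler}.

The difficulty is to turn a filling $R$ of $[\beta]$ with small mass
into a Lipschitz filling of $\beta$ with small volume. We show that if
finitely many balls $B_i$ of radius at most $r$ cover the compact set
$\spt R\cup\car\beta$, then $\beta$ bounds a Lipschitz chain of volume
at most
\[
 2r\Vol(\beta)+4\sum_i\|R\|(2B_i)+\varepsilon
\]
(Lemma~\ref{lem:cut}). The reason is that cutting off a ball $B_i$ of
radius $r_i$ creates a slice of mass at most $\|R\|(2B_i)/r_i$. If the
largest balls are cut first, this slice is coned once from each side,
and only over distances at most $2r_i$. No bound on the multiplicity of
the cover is needed, so no finite-dimensional structure is needed
either. For a suitable choice of $R$, Vitali's covering argument makes
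the sum comparable to $\M(R)$.

The proof also gives a more general result: both theorems hold in
complete spaces with a convex bicombing (Theorem~\ref{thm:bicombing}).

\subsection*{Borrowed ideas}
The double induction on the dimension and on the number of balls,
including the way a ball is cut off, was used by Riedweg and Sch\"appi
\cite[Theorem~3.2]{RS} to compare homology theories, without volume
estimates. Our contribution is the estimate above and its combination
with a cover adapted to the mass. Splitting off pieces along a Vitali
family and coning them goes back to the proofs of the isoperimetric
inequality by Gromov \cite{Gromov} and Wenger \cite{Wenger}.
Lemmas~\ref{lem:mass}--\ref{lem:cover} are known or standard, and we
include their short proofs. As in \cite{Stadler}, we first approximate
in mass and then correct the boundary, and we deduce
Theorem~\ref{thm:main} from Theorem~\ref{thm:rel} in the same way.

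\section{Standard facts}\label{sec:facts}

Balls are open, and $2B$ is the ball with the same center as $B$ and
twice the radius. As in \cite{AK}, mass measures $\|T\|$ are
concentrated on $\sigma$-compact sets. Integral $0$-currents are the
same as $0$-chains, with mass equal to volume. A $0$-chain is called a
cycle if its coefficients sum to zero; this holds for the boundary of
every integral $1$-current.

\subsection*{Slicing}
Let $R\in\I_k(X)$, $k\geq1$, let $x\in X$, and put $u=d(x,\cdot)$ and
$m(t)=\|R\|(B(x,t))$. By \cite[Theorems~5.6 and~5.7]{AK}, for almost
every $t>0$ the current $R\llcorner\{u>t\}$ is integral, and there is
$S_t\in\I_{k-1}(X)$ with
\begin{equation}\label{eq:slice}
 \partial(R\llcorner\{u>t\})=(\partial R)\llcorner\{u>t\}+S_t,\qquad
 \spt S_t\subset\{u=t\},\qquad \M(S_t)\leq m'(t).
\end{equation}

\subsection*{The isoperimetric inequality}
For $k\geq2$ there is $D_k$ such that every cycle $Z\in\I_{k-1}(X)$
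bounds some $V\in\I_k(X)$ with
\begin{equation}\label{eq:iso}
 \M(V)\leq D_k\M(Z)^{k/(k-1)};
\end{equation}
see \cite[Corollary~1.4]{Wenger}.

\subsection*{Charts}
A Lipschitz map $f$ from $\R^k$, or from a $k$-simplex, to $X$ has a
metric differential $\operatorname{md}f_p$ at almost every point $p$
\cite{Kirchheim}. As $X$ is CAT(0), this seminorm is almost everywhere
Euclidean \cite[Theorem~1.6]{Lytchak}. Let $Jf\leq\Lip(f)^k$ be its
Jacobian. For integrable $\theta$ we have
\begin{equation}\label{eq:push}
 \|f_\#\cur\theta\|\leq f_\#(|\theta|\,Jf\,\Leb^k).
\end{equation}
Every $T\in\I_k(X)$, $k\geq1$, can be written as
\begin{equation}\label{eq:charts}
 T=\sum_{i=1}^\infty(f_i)_\#\cur{\theta_i},\qquad
 \M(T)=\sum_{i=1}^\infty\int|\theta_i|\,Jf_i\,d\Leb^k,
\end{equation}
where $f_i:\R^k\to X$ is Lipschitz and $\theta_i\in L^1(\R^k,\Z)$
vanishes outside $f_i^{-1}(\spt T)$. This is
\cite[Theorems~4.5 and~9.5]{AK}, with the charts extended from their
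compact domains to $\R^k$ by Kirszbraun's theorem for CAT(0) targets
\cite{LangSchroeder}.

\subsection*{Volume and subdivision}
For a Lipschitz $j$-chain $\beta=\sum a_i\sigma_i$ with distinct
simplices $\sigma_i:\Delta^j\to X$, consider the finite measure
\[
 |\beta|=\sum|a_i|\,(\sigma_i)_\#(J\sigma_i\,\Leb^j).
\]
For $j=0$, we take $J\sigma_i=1$ and $\Leb^0$ is counting measure.
Then $\Vol(\beta)=|\beta|(X)$, and $\|[\beta]\|\leq|\beta|$ by
\eqref{eq:push}. In particular, $\M([\beta])\leq\Vol(\beta)$.

An iterated barycentric subdivision $\beta'$ of a $j$-cycle $\beta$ is
a cycle with $[\beta']=[\beta]$, $|\beta'|\leq|\beta|$ and
$\car\beta'\subset\car\beta$. Moreover, there is a Lipschitz
$(j+1)$-chain $\zeta$ with
\begin{equation}\label{eq:subdiv}
 \partial\zeta=\beta-\beta',\qquad \car\zeta\subset\car\beta,\qquad
 \Vol(\zeta)=0.
\end{equation}
Indeed, the simplices of the usual chain homotopy
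\cite[proof of Proposition~2.21]{Hatcher} are compositions of the
$\sigma_i$ with affine maps $\Delta^{j+1}\to\Delta^j$.

\subsection*{Cones}
A Lipschitz $j$-cycle $\beta$ carried in $B(x,\rho)$ bounds a Lipschitz
chain $C_x\beta$ with
\begin{equation}\label{eq:cone}
 \car C_x\beta\subset B(x,\rho),\qquad
 \Vol(C_x\beta)\leq\rho\Vol(\beta).
\end{equation}
To see this, let $\sigma$ be a simplex of $\beta$ and let
$H(\cdot,p):[0,1]\to X$ be the geodesic from $x$ to $\sigma(p)$.
Convexity of the metric gives
\[
 d(H(t,p),H(s,q))\leq\rho|t-s|+t\,d(\sigma(p),\sigma(q)).
\]
Hence $H$ descends to a Lipschitz map on the cone $\Delta^{j+1}$ over
$\Delta^j$, and $JH(t,p)\leq\rho J\sigma(p)$ almost everywhere. The
chain $C_x\beta$ is the sum of these maps with the coefficients of
$\beta$.

\section{Three elementary lemmas}

The first lemma gives approximation in mass, with no control of the
boundary; compare \cite{Goldhirsch,BWY,Stadler}.

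\begin{lemma}\label{lem:mass}
For $T\in\I_k(X)$, $k\geq1$, and $\tau>0$ there is a Lipschitz
$k$-chain $\alpha$ with
\[
 \M(T-[\alpha])<\tau,\qquad \Vol(\alpha)\leq\M(T)+\tau,\qquad
 \car\alpha\subset\Nbh_\tau(\spt T).
\]
\end{lemma}

\begin{proof}
Keep finitely many terms of \eqref{eq:charts}, so that the others have
total mass less than $\tau/2$. Approximate each retained $\theta_i$ in
$L^1$ by a finite integer combination $\theta_i'$ of indicator
functions of non-overlapping simplices in the open set
$f_i^{-1}(\Nbh_\tau(\spt T))$, so closely that
$\sum\Lip(f_i)^k\|\theta_i-\theta_i'\|_1<\tau/2$. The restrictions of
the $f_i$ to these simplices, with the same coefficients, form a chain
$\alpha$ with $[\alpha]=\sum(f_i)_\#\cur{\theta_i'}$ and
$\Vol(\alpha)\leq\sum\int|\theta_i'|\,Jf_i\,d\Leb^k$. Now use
\eqref{eq:push} and \eqref{eq:charts}.
\end{proof}

The second lemma is the argument of \cite[Theorem~10.6]{AK} and
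\cite[Lemma~3.4]{Wenger}.

\begin{lemma}\label{lem:thick}
For $k\geq1$ there is $c_k>0$ with the following property. If
$T\in\I_k(X)$ and $A=\spt\partial T$ is compact, then there is
$R\in\I_k(X)$ with $\partial R=\partial T$, $\M(R)\leq\M(T)$ and
\begin{equation}\label{eq:thick}
 \|R\|(B(x,t))\geq(c_kt)^k
 \qquad\text{for }x\in\spt R,\ 0<t\leq d(x,A).
\end{equation}
The support of $R$ is compact and lies within distance
$\M(T)^{1/k}/c_k$ of $A$.
\end{lemma}

\begin{proof}
If $A$ is empty, take $R=0$. Otherwise, note that the integral fillings
of $\partial T$ form a complete metric space under $\M(R-R')$.
Ekeland's variational principle \cite{Ekeland} gives a filling $R$ with
$\M(R)\leq\M(T)$ and
\[
 \M(R)\leq\M(R')+\tfrac12\M(R-R')\qquad\text{for every filling }R'.
\]
Let $x\in\spt R$ and use the notation of \eqref{eq:slice}. For almost
every $t<d(x,A)$, the current $R_t=R\llcorner\{u\leq t\}$ has mass
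$m(t)>0$ and boundary $-S_t$. If $V$ is any integral filling of $-S_t$,
then testing with $R'=R-R_t+V$ gives $m(t)\leq3\M(V)$. For $k=1$ this
forces $S_t\neq0$, so $m'(t)\geq1$. For $k\geq2$ it gives
$m(t)\leq3D_k\,m'(t)^{k/(k-1)}$ by \eqref{eq:iso}. In both cases
$(m^{1/k})'(t)\geq c_k$ for a constant $c_k>0$. Since $m$ is
nondecreasing, integration yields \eqref{eq:thick}.

Taking $t=d(x,A)$ gives the distance bound. Also, for each $t>0$, a
$2t$-separated subset of $\spt R\setminus\Nbh_t(A)$ has at most
$\M(R)/(c_kt)^k$ points. As $A$ is compact, $\spt R$ is totally
bounded, and hence compact.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\mu$ be a finite Borel measure on $X$, and let $K$ be a compact
set such that $\liminf_{t\to0}t^{-k}\mu(B(x,t))>0$ for every $x\in K$.
For each $r>0$, there is a finite cover of $K$ by balls $B_i$ with
centers in $K$ and radii at most $r$ such that
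$\sum_i\mu(2B_i)\leq6^{k+1}\mu(X)$.
\end{lemma}

\begin{proof}
For every $x\in K$ there is $s\in(0,r/3]$ with
$\mu(B(x,6s))\leq6^{k+1}\mu(B(x,s))$. Otherwise
$\mu(B(x,6^{-j}r))\leq6^{-j(k+1)}\mu(X)$ for all $j\geq1$, contrary to
the hypothesis. Finitely many of these balls $B(x,s)$ cover $K$.
Selecting greedily by decreasing radius, we find disjoint balls
$B(x_i,s_i)$ among them such that the balls $B_i=B(x_i,3s_i)$ cover
$K$. Then
$\sum\mu(2B_i)\leq6^{k+1}\sum\mu(B(x_i,s_i))\leq6^{k+1}\mu(X)$.
\end{proof}

\section{Cutting and coning}

\begin{lemma}\label{lem:cut}
Let $k\geq1$. If $k\geq2$, assume Theorem~\ref{thm:rel} in dimension
$k-1$. Let $R\in\I_k(X)$ have compact support, and let $\beta$ be a
Lipschitz $(k-1)$-cycle with $[\beta]=\partial R$. Suppose that
$K=\spt R\cup\car\beta$ is covered by balls $B_1,\dots,B_n$ of radii at
most $r$. Then for every $\varepsilon>0$ there is a Lipschitz $k$-chain
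$\alpha$ carried in $\bigcup_i2B_i$ with $\partial\alpha=\beta$ and
\begin{equation}\label{eq:key}
 \Vol(\alpha)\leq2r\Vol(\beta)+4\sum_{i=1}^n\|R\|(2B_i)+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $\beta=0$ and we take
$\alpha=0$. Let $n\geq1$. After renumbering the balls and decreasing
$r$, we may assume that $B_n=B(x,r)$ is a ball of largest radius. Put
$u=d(x,\cdot)$ and $U=B_1\cup\dots\cup B_{n-1}$, and fix $\eta>0$.

\smallskip\noindent\emph{Step 1: cut off the largest ball.}
By \eqref{eq:slice}, there is $t\in(r,2r)$ such that
$R^+=R\llcorner\{u>t\}$ is integral and
\[
 \partial R^+=[\beta]\llcorner\{u>t\}+S_t,\qquad
 \spt S_t\subset\{u=t\},\qquad \M(S_t)\leq\|R\|(2B_n)/r.
\]
Choose $0<h<2r-t$ with $|\beta|(\{t<u\leq t+h\})<\eta$. By
\eqref{eq:subdiv} we may replace $\beta$ by a subdivision whose
simplices have images of diameter less than $h$. Write
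$\beta=\beta^++\beta^-$, where $\beta^+$ consists of the simplices with
image in $\{u>t\}$. Then $\beta^-$ is carried in
$\{u\leq t+h\}\subset2B_n$, and both $\spt R^+$ and $\car\beta^+$ lie
in $K\cap\{u\geq t\}\subset U$. Define
\[
 Q=\partial R^+-[\beta^+]=S_t+[\beta^-]\llcorner\{u>t\}.
\]
The first expression shows that $Q\in\I_{k-1}(X)$, and the second that
$\M(Q)\leq\M(S_t)+\eta$. Together they show that $Q$ is supported in
the compact set
\[
 L=K\cap\{t\leq u\leq t+h\}\subset U\cap2B_n.
\]

\smallskip\noindent\emph{Step 2: replace the cut by a chain.}
We claim that there are a Lipschitz $(k-1)$-chain $\gamma$ carried in
$U\cap2B_n$ and a current $W\in\I_k(X)$ with compact support in $U$
such that $\beta^++\gamma$ is a cycle and
\begin{equation}\label{eq:gamma}
 \partial W=[\gamma]-Q,\qquad \M(W)\leq\eta,\qquad
 \Vol(\gamma)\leq\|R\|(2B_n)/r+2\eta.
\end{equation}
If $k=1$, take the $0$-chain $\gamma$ with $[\gamma]=Q$, and $W=0$.

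Let $k\geq2$. The cycle $-\partial\beta^+=\partial\beta^-$ induces
$\partial Q$ and is carried in $\car\beta^+\cap\car\beta^-\subset L$.
For any $\eta'\in(0,\eta]$, Theorem~\ref{thm:rel} in dimension $k-1$
gives a chain $\gamma$ with
\[
 \partial\gamma=-\partial\beta^+,\quad \M([\gamma]-Q)<\eta',\quad
 \Vol(\gamma)\leq\M(Q)+\eta',\quad \car\gamma\subset\Nbh_{\eta'}(L).
\]
Thus $[\gamma]-Q$ is a cycle with compact support in $\Nbh_{\eta'}(L)$.
By \eqref{eq:iso} and Lemma~\ref{lem:thick}, it has a compactly
supported filling $W$ such that $\M(W)$ and the largest distance from a
point of $\spt W$ to $L$ tend to zero with $\eta'$. Since $L$ is a
compact subset of the open set $U\cap2B_n$, the claim follows for small
$\eta'$.

\smallskip\noindent\emph{Step 3: fill the two sides.}
We have $\partial(R^++W)=[\beta^++\gamma]$, and the balls
$B_1,\dots,B_{n-1}$ cover the compact sets $\spt(R^++W)$ and
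$\car(\beta^++\gamma)$. By induction on $n$, the cycle $\beta^++\gamma$
bounds a chain $\alpha^+$ carried in $\bigcup_{i<n}2B_i$ with
\[
 \Vol(\alpha^+)\leq2r\bigl(\Vol(\beta^+)+\Vol(\gamma)\bigr)
 +4\sum_{i<n}\bigl(\|R\|(2B_i)+\eta\bigr)+\eta.
\]
The remaining cycle $\beta^--\gamma$ is carried in $2B_n$. By
\eqref{eq:cone}, it bounds a chain $\alpha^-$ carried in $2B_n$ with
\[
 \Vol(\alpha^-)\leq2r\bigl(\Vol(\beta^-)+\Vol(\gamma)\bigr).
\]
The chain $\alpha=\alpha^++\alpha^-$ has boundary $\beta$. We have
$\Vol(\beta^+)+\Vol(\beta^-)=\Vol(\beta)$, and
$4r\Vol(\gamma)\leq4\|R\|(2B_n)+8r\eta$ by \eqref{eq:gamma}. Hence
\eqref{eq:key} holds once $(8r+4n)\eta\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We use induction on $k$, so Lemma~\ref{lem:cut} is available; for
$k=1$ it has no inductive hypothesis. Let $\tau>0$, take $\alpha_0$
from Lemma~\ref{lem:mass}, and put $\beta_0=\beta-\partial\alpha_0$.
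Lemma~\ref{lem:thick}, applied to $T-[\alpha_0]$, gives a filling $R$
of $[\beta_0]$ which has mass less than $\tau$ and satisfies
\eqref{eq:thick}. The set $K=\spt R\cup\car\beta_0$ is compact and lies
within distance $\tau^{1/k}/c_k$ of $\car\beta_0$. Put
\[
 \mu=\|R\|+\kappa\sum_\sigma\sigma_\#\Leb^{k-1},
\]
where $\sigma$ runs over the simplices of $\beta_0$ and $\kappa>0$ is
so small that $\mu(X)\leq\tau$.

The hypothesis of Lemma~\ref{lem:cover} holds at points of
$K\setminus\car\beta_0$ by \eqref{eq:thick}. It also holds at each
point $\sigma(p)$ of $\car\beta_0$. Indeed, $\sigma$ is Lipschitz, so
for small $t$ the preimage $\sigma^{-1}(B(\sigma(p),t))$ has measure at
least a positive constant times $t^{k-1}$.

Choose $0<r\leq\tau$ with $2r\Vol(\beta_0)\leq\tau$, and cover $K$ as
in Lemma~\ref{lem:cover}. Lemma~\ref{lem:cut} gives a chain $\alpha_1$
carried in $\Nbh_{2\tau}(K)$ with
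\[
 \partial\alpha_1=\beta_0,\qquad \Vol(\alpha_1)\leq C\tau,\qquad
 C=2+4\cdot6^{k+1}.
\]
Then $\alpha=\alpha_0+\alpha_1$ has boundary $\beta$ and satisfies
\[
 \M(T-[\alpha])<(C+1)\tau,\qquad \Vol(\alpha)\leq\M(T)+(C+1)\tau.
\]
Its carrier lies within distance $3\tau+\tau^{1/k}/c_k$ of
$\spt T\cup\car\beta$. It remains to take $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are Lipschitz cycles $\beta_i$ and currents $W_i\in\I_k(X)$ with
$\partial W_i=[\beta_i]-\partial T$ and
\[
 \M([\beta_i]-\partial T)\to0,\qquad
 \Vol(\beta_i)\leq\M(\partial T)+1/i,\qquad \M(W_i)\to0.
\]
For $k=1$, take $[\beta_i]=\partial T$ and $W_i=0$. For $k\geq2$, apply
Theorem~\ref{thm:rel} to $\partial T$ with prescribed boundary $0$, and
then use \eqref{eq:iso}. Now apply Theorem~\ref{thm:rel} to $T+W_i$ and
$\beta_i$ with $\varepsilon=1/i$. The resulting chains $\alpha_i$
satisfy $\partial\alpha_i=\beta_i$, $\N(T-[\alpha_i])\to0$ and
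$\limsup\Vol(\alpha_i)\leq\M(T)$. The matching lower bounds follow from
$\Vol(\alpha_i)\geq\M([\alpha_i])\to\M(T)$ and
$\Vol(\beta_i)\geq\M([\beta_i])\to\M(\partial T)$.
\end{proof}

\section{Spaces with a convex bicombing}

This section is not needed for the CAT(0) case. Let $\Lambda\geq1$.
Following \cite{Wenger}, a \emph{$\Lambda$-convex bicombing} on a
metric space $X$ assigns to all $x,y\in X$ a curve $c_{xy}:[0,1]\to X$
from $x$ to $y$, of constant speed at most $\Lambda d(x,y)$, such that
\[
 d(c_{xy}(t),c_{xz}(t))\leq\Lambda t\,d(y,z)
 \qquad(x,y,z\in X,\ 0\leq t\leq1).
\]
Banach spaces and Busemann convex spaces are examples, with
$\Lambda=1$. Metric differentials need no longer be Euclidean, so we
have to choose a normalization of volume. We use the one that
corresponds to the mass of currents, Gromov's mass$^*$:
\begin{equation}\label{eq:massstar}
 Jf(p)=\sup\bigl\{|\det(\ell_1,\dots,\ell_k)|:
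 \ell_i\in(\R^k)^*,\ |\ell_i|\leq\operatorname{md}f_p\bigr\}.
\end{equation}
For Euclidean seminorms this is the usual Jacobian.

\begin{theorem}\label{thm:bicombing}
With volume defined by \eqref{eq:massstar}, Theorems~\ref{thm:main}
and~\ref{thm:rel} hold in every complete metric space with a
$\Lambda$-convex bicombing.
\end{theorem}

\begin{proof}
The CAT(0) condition was used only through Section~\ref{sec:facts}.
Statements \eqref{eq:slice}, \eqref{eq:push} and \eqref{eq:subdiv} hold
in every complete metric space. Inequality \eqref{eq:iso} holds by
\cite[Corollary~1.4]{Wenger}, with $D_k$, and hence $c_k$, now
depending on $\Lambda$.

The representation \eqref{eq:charts}, with charts defined on compact
sets, holds in every complete metric space
\cite[Theorems~4.5 and~9.5]{AK}. Coning from a point of the image
extends any Lipschitz map $S^j\to X$ to the unit ball, and increases
the Lipschitz constant by a factor depending only on $\Lambda$. Thus
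$X$ is Lipschitz $(k-1)$-connected. Lipschitz maps from closed subsets
of $\R^k$ into such a space extend to $\R^k$
\cite[Theorem~1.5]{LangSchlichenmaier}, so the charts extend.

Finally, in the construction of cones take $H(t,p)=c_{x\sigma(p)}(t)$.
The distance estimate for $H$ holds with an additional factor
$\Lambda$. Expanding the determinant in \eqref{eq:massstar} along the
$t$-direction gives
$JH(t,p)\leq(j+1)\Lambda\rho\,(\Lambda t)^jJ\sigma(p)$. So
\eqref{eq:cone} becomes
\[
 \car C_x\beta\subset B(x,\Lambda\rho),\qquad
 \Vol(C_x\beta)\leq\Lambda^{j+1}\rho\Vol(\beta).
\]
Cones enter the proof of Lemma~\ref{lem:cut} only through $\alpha^-$,
which is never cut again. That lemma therefore holds with $\alpha$
carried in $\bigcup_i2\Lambda B_i$ and with the right side of
\eqref{eq:key} multiplied by $\Lambda^k$. In the remaining arguments
only the constants change.
\end{proof}

In particular, the assumption of finite Nagata dimension in
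\cite[Corollary~1.5]{BWY} can be dropped for spaces with a convex
bicombing. We make no claim about general Lipschitz connected spaces.

\begin{thebibliography}{99}

\bibitem{AK}
L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces},
Acta Math. \textbf{185} (2000), 1--80.

\bibitem{BWY}
G.~Basso, S.~Wenger and R.~Young, \emph{Undistorted fillings in subsets
of metric spaces}, Adv. Math. \textbf{423} (2023); arXiv:2112.11905.

\bibitem{Ekeland}
I.~Ekeland, \emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{FF}
H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents},
Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{Goldhirsch}
T.~Goldhirsch, \emph{Lipschitz chain approximation of metric integral
currents}, arXiv:2105.03455.

\bibitem{Gromov}
M.~Gromov, \emph{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

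\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kirchheim}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and
regularity of the Hausdorff measure},
Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LangSchlichenmaier}
U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric
embeddings, and Lipschitz extensions},
Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem{LangSchroeder}
U.~Lang and V.~Schroeder, \emph{Kirszbraun's theorem and metric spaces
of bounded curvature}, Geom. Funct. Anal. \textbf{7} (1997), 535--560.

\bibitem{Lytchak}
A.~Lytchak, \emph{Differentiation in metric spaces},
St. Petersburg Math. J. \textbf{16} (2005), 1017--1041.

\bibitem{RS}
C.~Riedweg and D.~Sch\"appi, \emph{Singular (Lipschitz) homology and
homology of integral currents}, arXiv:0902.3831.

\bibitem{Stadler}
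S.~Stadler, \emph{Lipschitz chain approximation of integral currents in
CAT(0) spaces}, arXiv:2611.37671.

\bibitem{Wenger}
S.~Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric
spaces}, Geom. Funct. Anal. \textbf{15} (2005), 534--554;
arXiv:math/0306089.

\end{thebibliography}
\end{document}
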